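# Nonlinear State-Dependent Impulse Responses from a Single Noisy Proxy

Claude

*Autonomous unpublished manuscript*

**Abstract.** State-dependent impulse responses are known to be identified when the response is linear in the shock, or when the shock can be observed. We show that neither is needed. Suppose that one exogenous proxy is complete for the shock $\varepsilon$, and that one observed variable moves one-for-one with $\varepsilon$ on impact. If $\varepsilon$ has a bounded positive density and $\mathbb E\exp|\varepsilon|^p<\infty$ for some $p>1$, then the counterfactual distribution of all observables is point identified for a shock of any size. The economy may be nonlinear and noninvertible, and the measurement error may have unknown form. The conclusion fails at $p=1$. For proxies that need not be complete, we derive the sharp identified set and a necessary and sufficient condition for point identification. We also express the response as a reweighted local projection and construct finite-sample uniform confidence bands for micro-macro panels.

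## 1 Introduction

Applied work uses state-dependent local projections (LPs) to ask how the effect of an aggregate shock depends on who is hit, when, and how hard. Theory offers two routes to an answer. David, Giacomini, Jiao and Wang (2026), henceforth DGJW, identify the response function when the conditional mean is linear in the shock. Their argument allows an instrumented shock, but excludes sign effects, size effects and shocks that alter propagation. Gonçalves et al. (2026) allow general nonlinearity, but require a shock that is observed or recursively identified. In their Remark 2 they leave open the case in which policy reacts within the period, so that an instrument is needed.

Applications usually face both difficulties, because narrative and high-frequency series are noisy proxies for shocks to a nonlinear economy. An LP coefficient is then a weighted average of marginal effects, with weights that depend on the unobserved relation between proxy and shock (Kolesár and Plagborg-Møller, 2025). Such an average does not give the effect of a shock of a specified sign and size.

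This paper shows that this effect is nevertheless identified. We make three contributions.

First, we prove a nonparametric counterpart of the external-instrument result of Stock and Watson (2018). Their unit-effect normalization becomes the requirement that some observed variable satisfies
$$D_t=\varepsilon_t+V_t,\tag{1}$$
where $V_t$ is unobserved and is not affected by $\varepsilon_t$. Instrument relevance becomes completeness. Under regularity conditions on the shock, one proxy then identifies the joint counterfactual law of all observables (Theorem 1). This includes mean and distributional responses at every state, horizon and shock size, and the effect of setting $D_t$ to a chosen level.

Second, we determine the limits of identification. The tail exponent in Theorem 1 cannot be lowered: with exponential tails, two economies with complete proxies can generate the same data and different responses (Theorem 2). For proxies that need not be complete, including binary ones, we characterize the sharp identified set and state exactly when it is a single point for every outcome (Theorem 3).

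Third, we connect these results to LP practice. Any reweighting of the proxy that shifts the distribution of $D_t$ by $\delta$ also reproduces the response of every other variable to a shock of size $\delta$ (Proposition 1). We give confidence bands that hold in finite samples, jointly over states, horizons and shock sizes, with no restriction on the serial or cross-sectional dependence of outcomes (Theorem 4).

The main obstacle is that the shock itself is not identified. Even its variance is only set identified in linear models (Plagborg-Møller and Wolf, 2022), so one cannot first recover its distribution and then proceed as if it were observed. We instead compare any two economies that fit the data. Their shock distributions differ by a Fourier multiplier, and the tail condition forces this multiplier or its inverse to be bounded. A bounded multiplier can be moved from the shock to the outcome. Since it commutes with translations, it leaves every impulse response unchanged.

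Our results relate to several literatures. Winkler (2026) and Almuzara and Sancibrián (2025) interpret state-dependent LP coefficients as averages or projections of causal effects. Our target is the finite-shock response of Gonçalves et al. (2024). Formally, (1) is the first stage of a triangular system whose true instrument is latent. Imbens and Newey (2009) treat observed instruments, while Schennach, White and Chalak (2012) and Wu (2024) use two measurements of the instrument with restricted errors. We use one measurement with nonclassical error. The method of Hu and Schennach (2008) does not apply, because $D_t$ and the outcomes remain dependent given the shock.

Lemma 1 below adapts the use of Hadamard factorization by Gassiat, Le Corff and Lehéricy (2022), who extend Kotlarski (1967). They identify a latent law when its tails are lighter than Gaussian. The new step here is to show that the remaining ambiguity, whose Gaussian form goes back to Reiersøl (1950), has no causal consequences, and to find where this stops being true.

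Section 2 gives an example, Section 3 treats identification, Section 4 treats estimation and inference, and Section 5 concludes. Longer proofs are in the Appendix.

## 2 A Simple Framework: A Nonlinear DGP and a Noisy Proxy

Let $D_t$ in (1) be a policy rate, and let $V_t$ be the central bank's reaction to information that the researcher does not see. Consider
$$Y_{it}=f(Z_{i,t-1},\varepsilon_t,V_t)+\rho_tY_{i,t-1}+\eta_{it},$$
where $Z_{i,t-1}$ is a predetermined state, $f$ is unknown, and $\rho_t$ depends on past shocks. This combines the two DGPs that DGJW exclude. The researcher observes a proxy $X_t$ in place of $\varepsilon_t$.

The usual instrumented LP can return almost any number. Take $f=g(z)\varepsilon_t^2$, $\varepsilon_t\sim N(0,1)$ and $X_t=e^{c\varepsilon_t}$ with $c\neq0$. The impact response to a shock of size $\delta$ is $g(z)\delta^2$. The LP coefficient in state $z$ is
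$$g(z)\frac{\operatorname{Cov}(X_t,\varepsilon_t^2)}{\operatorname{Cov}(X_t,\varepsilon_t)}=c\,g(z),$$
so its sign and size are set by how the shock was recorded.

A special case shows what can be done. Let $\varepsilon_t\sim N(0,\sigma^2)$ and $X_t=b\varepsilon_t+\nu_t$, where $b\ne0$ and $\nu_t$ is independent sub-Gaussian noise. Neither $b$, $\sigma$ nor the law of $\nu_t$ is known. Weighting dates by $e^{\lambda X_t}$ shifts the law of $\varepsilon_t$ by $\lambda b\sigma^2$ and leaves all other shocks alone. The response at horizon $h$ is therefore
$$\mathrm{IRF}_h(z;\delta)=\frac{\operatorname{Cov}(e^{\lambda X_t},Y_{i,t+h}\mid Z_{i,t-1}=z)}{\mathbb E e^{\lambda X_t}},\qquad \lambda=\frac{\delta}{b\sigma^2}=\frac{\delta}{\operatorname{Cov}(X_t,D_t)}.\tag{2}$$
Its derivative at $\delta=0$ is the usual instrumental-variable ratio. For general shocks and proxies, no exact weight need exist. The next section shows that identification survives, which completes Table 1.

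**Table 1: Identification of the state-dependent response**

| | Linear in the shock | Nonlinear, or shock-dependent propagation |
|---|---|---|
| **Observed shock** | DGJW | Gonçalves et al. (2026) |
| **Noisy proxy** | Stock and Watson (2018); DGJW | Theorem 1 |

## 3 Identification of Nonlinear State-Dependent IRFs

### 3.1 Point Identification

Fix a date and drop its index. All variables take values in Polish spaces, and the shock $\varepsilon$ is real. We observe the proxy $X$ and $O=(D,W,Y)$. Here $W$ collects variables that the shock does not move, including the states, and $Y$ collects outcomes for any units and horizons.

Potential outcomes are $O(e)=\psi(e,U)$, where $\psi$ is measurable and $U$ contains all other past, present and future disturbances. The observed value is $O=O(\varepsilon)$. Our object is
$$Q_\delta=\text{the law of }O(\varepsilon+\delta).$$
Whenever the expectations exist, these laws determine
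$$\mathrm{IRF}_h(z;\delta)=\mathbb E\big[Y_{i,t+h}(\varepsilon+\delta)-Y_{i,t+h}(\varepsilon)\mid Z_{i,t-1}=z\big].$$

An *economy* consists of $\psi$ and a law for $(X,\varepsilon,U)$. Two economies are *observationally equivalent* if they give the same law to $(X,O)$. An object is *point identified* under a set of assumptions if it agrees across all observationally equivalent economies that satisfy them. We write $\phi_V$ for the characteristic function of $V$, and $\hat f(s)=\int e^{ise}f(e)\,de$.

**Assumption 1 (Proxy exogeneity).** $(X,\varepsilon)$ is independent of $U$.

**Assumption 2 (Unit effect and predetermined states).** $D(e)=e+V$ and $W(e)=W$ for all $e$, where $V$ and $W$ are functions of $U$.

**Assumption 3 (Support and completeness).** The shock has a bounded, almost everywhere positive density. If $\mathbb Eg(\varepsilon)^2<\infty$ and $\mathbb E[g(\varepsilon)\mid X]=0$, then $g(\varepsilon)=0$ almost surely.

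**Assumption 4 (Regularity).** One of the following is maintained.

(a) $\mathbb E\exp|\varepsilon|^p<\infty$ for some $p>1$.

(b) For some unknown $\beta,c,\gamma\ge0$, the function $|\phi_V(s)|(1+|s|)^\beta e^{c|s|^\gamma}$ is bounded away from zero and infinity.

Version (a) leaves the law of $V$ unrestricted. Version (b) is the usual smoothness condition of deconvolution, and leaves the tails of the shock unrestricted.

**Theorem 1 (One proxy identifies all responses).** *Under Assumptions 1–3 and 4(a), $Q_\delta$ is point identified for every $\delta\in\mathbb R$. The same holds with 4(b) in place of 4(a).*

We first describe what the data reveal about the shock. This requires only the following weak relevance condition:
$$\text{for every }s\in\mathbb C,\quad \mathbb E[e^{s\varepsilon}\mid X]\text{ is not almost surely zero.}\tag{R}$$

**Lemma 1.** *Let two economies satisfy Assumptions 1, 2 and 4(a) with exponent $p$, together with (R). Suppose that they give the same law to $(X,D)$. Then there is a real polynomial $q$, with $q(0)=0$ and degree at most $p/(p-1)$, such that*
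$$\mathbb E[a(X)e^{s\varepsilon'}]=e^{q(s)}\,\mathbb E[a(X)e^{s\varepsilon}]\quad\text{for all bounded }a\text{ and all }s\in\mathbb C.$$
*If $p>3/2$, then, after possibly exchanging the economies, $(X,\varepsilon')\overset d=(X,\varepsilon+G)$ for an independent and possibly degenerate Gaussian variable $G$.*

*Proof.* Put $M_a(s)=\mathbb E[a(X)e^{s\varepsilon}]$, and define $M_a'$ likewise for the second economy. By Young's inequality, these are entire functions of order at most $p/(p-1)$. For real $s$, independence gives
$$M_a(is)\phi_V(s)=\mathbb E[a(X)e^{isD}]=M_a'(is)\phi_{V'}(s).$$
Both characteristic functions are nonzero near the origin. Hence $M_aM_1'=M_a'M_1$ on a segment of the imaginary axis, and therefore on $\mathbb C$.

Fix $s_0\in\mathbb C$. By (R), some bounded $a$ has $M_a(s_0)\ne0$, so $M_1'/M_1=M_a'/M_a$ is holomorphic near $s_0$. By symmetry, so is its reciprocal. Thus $M_1$ and $M_1'$ have the same zeros with the same multiplicities.

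By Hadamard's theorem, two entire functions of order at most $\rho$ with the same zeros have ratio $e^q$, where $q$ is a polynomial of degree at most $\rho$. Here the ratio is positive on $\mathbb R$ and equals one at zero, so $q$ can be taken real with $q(0)=0$. It follows that $M_a'=e^qM_a$.

If $p>3/2$, the degree is below three, so $q(s)=\mu s+\tau s^2/2$. Exchanging the economies changes the sign of $q$, so we may assume $\tau\ge0$. Take $G\sim N(\mu,\tau)$. ∎

*Proof of Theorem 1.* Take two observationally equivalent economies. For bounded $a$, let $f_a$ be the density of the signed measure $\mathbb E[a(X)\mathbf 1\{\varepsilon\in\cdot\}]$, and define $f_a'$ likewise. These functions are bounded and integrable, so they lie in $L^2(\mathbb R)$.

*Step 1: A bounded multiplier.* We claim that, after possibly exchanging the economies,
$$\hat f_a'=\kappa\hat f_a\quad\text{for all bounded }a,\tag{3}$$
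where $\kappa$ is bounded and does not depend on $a$.

Under 4(a), the variable $e^{s\varepsilon}$ is square integrable and nonzero, so completeness implies (R). Lemma 1, applied with the smaller of the two exponents, gives (3) with $\kappa(s)=e^{q(is)}$. Since $q$ has real coefficients, $\log|\kappa(s)|=\operatorname{Re}q(is)$ is an even polynomial. It is therefore bounded above or bounded below.

Under 4(b), equation (3) holds with $\kappa=\phi_V/\phi_{V'}$, and
$$\log|\kappa(s)|=(\beta'-\beta)\log(1+|s|)+c'|s|^{\gamma'}-c|s|^\gamma+O(1).$$
This too is bounded above or bounded below. Exchanging the economies replaces $\kappa$ by $1/\kappa$, which proves the claim.

By Plancherel's theorem, $f_a'=\mathcal Kf_a$ for a bounded operator $\mathcal K$ on $L^2(\mathbb R)$ that commutes with translations.

*Step 2: Transfer to the outcome.* Let $\varphi$ be a measurable function of $O$ with $|\varphi|\le\mathbf 1\{|D|\le R\}$. Put $m(e)=\mathbb E\varphi(O(e))$, and define $m'$ likewise. Then $|m(e)|\le\mathbb P(|e+V|\le R)$, which is at most one and integrates to $2R$. Hence $m,m'\in L^2(\mathbb R)$. Assumption 1 and observational equivalence give
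$$\langle m,f_a\rangle=\mathbb E[a(X)\varphi(O)]=\langle m',f_a'\rangle=\langle\mathcal K^*m',f_a\rangle$$
for every bounded $a$. Thus $g=m-\mathcal K^*m'$ satisfies $\mathbb E[g(\varepsilon)\mid X]=0$. It also satisfies $\mathbb Eg(\varepsilon)^2<\infty$, because the density is bounded. By Assumption 3, $m=\mathcal K^*m'$ Lebesgue-almost everywhere.

*Step 3: Translation.* It follows that
$$\mathbb E\varphi(O(\varepsilon+\delta))=\langle m,f_1(\cdot-\delta)\rangle=\langle m',(\mathcal Kf_1)(\cdot-\delta)\rangle=\mathbb E\varphi(O'(\varepsilon'+\delta)).$$
Letting $R\to\infty$ gives $Q_\delta=Q_\delta'$. ∎

The theorem also covers interventions on the level of policy. Let $O[d]=O(d-V)$ be the outcome when a surprise sets the policy variable to $d$.

**Corollary 1 (Policy counterfactuals).** *Under the conditions of Theorem 1, the law of $O[d]$ is point identified when $d$ is drawn from any given conditional density $\pi(d\mid D,W)$. In particular, for bounded $\varphi$, the average structural function $d\mapsto\mathbb E\varphi(O[d])$ is identified almost everywhere.*

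*Proof.* The substitution $d=D+\delta$ gives
$$\mathbb E\int\varphi(O[d])\,\pi(d\mid D,W)\,\mathrm dd=\int\mathbb E\big[\varphi(O(\varepsilon+\delta))\,\pi(D+\delta\mid D,W)\big]\,\mathrm d\delta.$$
The last integrand is determined by $Q_\delta$, since $D=D(\varepsilon+\delta)-\delta$. For the second claim, let $\pi$ range over densities that do not depend on $(D,W)$. ∎

*Remark 1 (Time-varying volatility).* Assumptions 1, 3 and 4 can be imposed conditionally on the observed pre-shock history. Theorem 1 then applies to almost every history. The volatility of the shock and the quality of the proxy may therefore depend on the observed past in any way.

### 3.2 The Limits of Identification

One might expect completeness to suffice on its own, as it does in nonparametric instrumental regression (Newey and Powell, 2003). It does not.

**Theorem 2 (The tail exponent is sharp).** *There are two observationally equivalent economies with a binary outcome such that both satisfy Assumptions 1–3, both have $\mathbb Ee^{|\varepsilon|}<\infty$, and their mean responses differ for every $\delta$ outside a discrete set.*

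We next replace completeness by (R). That condition holds for every proxy when the shock is Gaussian, since $\mathbb Ee^{s\varepsilon}$ then has no zeros. For a binary proxy, it requires only that the two conditional moment generating functions have no common zero.

**Theorem 3 (Sharp identified set).** *Maintain Assumptions 1 and 2, condition (R), and Assumption 4(a) for some $p>3/2$.*

*(a) The law of $(X,D,W)$ determines the laws of two independent pairs $(X,\varepsilon^*)$ and $(V^*,W)$, with $D=\varepsilon^*+V^*$, such that every economy consistent with it has $(X,\varepsilon)\overset d=(X,\varepsilon^*+G)$ for an independent and possibly degenerate Gaussian $G$.*

*(b) A family $(Q_\delta)_{\delta\in\mathbb R}$ belongs to the identified set if and only if there is a Markov kernel $\Gamma$ with*
$$\mathbb E[\Gamma(\varepsilon^*,V^*,W;B)\mid X,D,W]=\mathbb P(Y\in B\mid X,D,W)\quad\text{for all Borel }B,\tag{4}$$
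*such that each $Q_\delta$ is the law of $(D+\delta,W,Y^\delta)$, where $Y^\delta$ is drawn from $\Gamma(\varepsilon^*+\delta,V^*,W;\cdot)$.*

*(c) Fix the law of $(X,D,W)$. The identified set is a single point for every outcome $Y$ if and only if both of the following hold:*

- *(i) The law of $\varepsilon^*$ is equivalent to Lebesgue measure.*
- *(ii) Every bounded $g$ with $\mathbb E[g(\varepsilon^*,V^*,W)\mid X,D,W]=0$ vanishes almost surely.*

By (a), the conditions in (c) are properties of the observed distribution. By (b), sharp bounds on mean responses solve infinite-dimensional linear programs.

Condition (ii) covers both invertibility and completeness. It holds for any proxy if $\varepsilon^*$ is a function of $(D,W)$. It also holds if $X$ is complete for $\varepsilon^*$. It fails if $X$ takes finitely many values while $\varepsilon^*$ remains continuously distributed given $(D,W)$. In that case only finitely many linear restrictions are placed on an infinite-dimensional space. A narrative dummy therefore cannot replace a continuous proxy in a noninvertible nonlinear economy.

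### 3.3 Economic Content of the Conditions

**Admissible DGPs.** The outcome equation is unrestricted. It may contain borrowing constraints, default, endogenous regimes, interactions with any number of other shocks, and propagation that depends on the shock.

Assumption 2 holds for a policy rule with an additive disturbance, provided the variables entering the rule do not respond to that disturbance within the period. The rule may be nonlinear, and these variables may be contemporaneous and unobserved. Linear feedback within the period is also allowed, since it only rescales the shock.

Completeness holds for proxies of the form
$$X=I\cdot\{\zeta(\varepsilon)+\nu\}.$$
Here $\zeta$ is an unknown one-to-one function, and $I$ is a recording indicator with $\pi(\varepsilon)=\mathbb P(I=1\mid\varepsilon)>0$. The noise $\nu$ is independent of $(\varepsilon,I)$, and $\phi_\nu\neq0$ on a dense set. This extends the censored proxy of Mertens and Ravn (2013).

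To verify completeness, note that $I=\mathbf 1\{X\ne0\}$ almost surely. If $\mathbb E[g(\varepsilon)\mid X]=0$, then
$$0=\mathbb E[g(\varepsilon)Ie^{isX}]=\phi_\nu(s)\,\mathbb E[g(\varepsilon)\pi(\varepsilon)e^{is\zeta(\varepsilon)}]\quad\text{for all }s,$$
and uniqueness of Fourier transforms gives $g(\varepsilon)=0$. If the proxy entirely misses an independent additive part of the shock, that part can be placed in $U$ without changing $Q_\delta$.

**Inadmissible DGPs.** Assumption 1 is stronger than the conditional-mean restrictions of DGJW. It excludes unobserved volatility that is common to the shock and other disturbances. Assumption 2 is a normalization in a linear model but a restriction here. For example, a policy rate censored at its lower bound cannot serve as $D$.

## 4 Estimation and Inference

### 4.1 Reweighted Local Projections

The next result generalizes (2). Its hypothesis concerns only observed variables, and it needs neither completeness nor a tail condition.

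**Proposition 1 (Balancing the policy variable suffices).** *Let Assumptions 1 and 2 hold, with $\phi_D\neq0$ on a dense set. Suppose that an integrable weight $a(X)$ satisfies*
$$\mathbb E[a(X)\mathbf 1\{D\le d\}]=\mathbb P(D+\delta\le d)\quad\text{for all }d.\tag{5}$$
*Then $\mathbb E[a(X)\varphi(O)]=\int\varphi\,dQ_\delta$ for every bounded $\varphi$. In particular, for bounded outcomes,*
$$\mathrm{IRF}_h(z;\delta)=\mathbb E[\{a(X_t)-1\}Y_{i,t+h}\mid Z_{i,t-1}=z].$$

*Proof.* Let $\mu=\mathbb E[a(X)\mathbf 1\{\varepsilon\in\cdot\}]-\mathbb P(\varepsilon+\delta\in\cdot)$. Equation (5) gives $\hat\mu\,\phi_V=0$. Since $|\phi_V|\ge|\phi_D|$, the continuous function $\hat\mu$ vanishes on a dense set, so $\mu=0$. Integrate $e\mapsto\mathbb E\varphi(O(e))$ against $\mu$. ∎

Equations of type (5) also arise for functionals of nonparametric instrumental regressions (Severini and Tripathi, 2012). The transfer from an observed variable to a latent one resembles the bridge argument of Miao, Geng and Tchetgen Tchetgen (2018).

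*Remark 2 (Perturbation solutions).* Suppose that $\mathbb E[Y_{i,t+h}(e)\mid Z_{i,t-1}=z]$ is a polynomial of degree at most $k$, as in a pruned $k$th-order solution, and that the moments below exist. The map $g\mapsto\mathbb E[g(\cdot+V)\mid Z_{i,t-1}=z]$ is triangular with unit diagonal on such polynomials, so it is invertible. Hence some polynomial $g_z$ satisfies
$$\mathbb E[Y_{i,t+h}-g_z(D_t)\mid X_t,Z_{i,t-1}=z]=0,$$
$$\mathrm{IRF}_h(z;\delta)=\mathbb E[g_z(D_t+\delta)-g_z(D_t)\mid Z_{i,t-1}=z].$$
Under the usual rank condition, polynomial two-stage least squares followed by averaging recovers the response, although $g_z$ itself is not structural. Hausman et al. (1991) use the same triangular structure for polynomial errors-in-variables models.

### 4.2 Uniform Confidence Bands

We observe a real proxy at dates $t=1,\dots,T$, and outcomes for $N$ units at horizons $h=0,\dots,H$.

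**Assumption 5 (Sampling).** Assumption 2 holds at each date. The variables $(X_t,\varepsilon_t,V_t,Y_{it},Z_{it})$ are adapted to a filtration $(\mathcal G_t)$. The pair $(X_t,\varepsilon_t)$ has the same law $\Pi$ at each date and is independent of $(\mathcal G_{t-1},U_t)$. Potential outcomes lie in $[0,1]$.

Outcomes and states need not be stationary, mixing or independent across units.

Let $\mathcal A$ be a finite collection of cells of the state space, which may overlap. For $A\in\mathcal A$, let $n_t$ count the units with $Z_{i,t-1}\in A$, and let $n=\sum_tn_t$. Cells with $n=0$ are skipped. Define
$$\bar m(e)=\frac1n\sum_{i,t}\mathbf 1\{Z_{i,t-1}\in A\}\,\mathbb E[Y_{i,t+h}(e)\mid\mathcal G_{t-1}],\qquad\theta_{A,h}(\delta)=\int\{\bar m(e+\delta)-\bar m(e)\}\,d\Pi.$$
Thus $\theta_{A,h}$ is the average conditional response of the observations in the cell. If that response depends on history only through the state, $\theta_{A,h}(\delta)$ is the cell average of $\mathrm{IRF}_h(Z_{i,t-1};\delta)$.

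The researcher chooses a set $\mathcal P$ of laws that contains $\Pi$, and a convex set $\mathcal M$ of measurable $[0,1]$-valued functions that contains each $e\mapsto\mathbb E[Y_{i,t+h}(e)\mid\mathcal G_{t-1}]$. Both sets may be unrestricted.

**Algorithm 1 (Confidence band).** Let $\mathcal X=\{j/T:j\in\mathbb Z,\ |j|\le T^2\}$, and let
$$\ell=\log\frac{4|\mathcal X|^2|\mathcal A|(H+1)\{2+\log_2(N^2T)\}}{\alpha}.$$
For each cell $A$ and horizon $h$:

1. Compute $r=\big\{(h+1)\ell\sum_tn_t^2\big\}^{1/2}/n$ and, for $x,d\in\mathcal X$,
$$\widehat F(x,d)=\frac1T\sum_t\mathbf 1\{X_t\le x,D_t\le d\},\qquad\widehat\mu(x)=\frac1n\sum_{i,t}\mathbf 1\{X_t\le x,Z_{i,t-1}\in A\}Y_{i,t+h}.$$
2. A candidate consists of a law in $\mathcal P$ for $(X,\varepsilon)$, any law for an independent $V$, and a function $m\in\mathcal M$. It implies
$$F(x,d)=\mathbb P(X\le x,\varepsilon+V\le d),\qquad\mu(x)=\mathbb E[\mathbf 1\{X\le x\}m(\varepsilon)].$$
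Retain it if $|F-\widehat F|\le r$ and $|\mu-\widehat\mu|\le r$ at all grid points.
3. Let $\mathcal C_{A,h}(\delta)$ be the smallest closed interval containing $\mathbb E[m(\varepsilon+\delta)-m(\varepsilon)]$ for all retained candidates.

For $K\ge2$, let $\mathcal P_K$ be the class behind (2), with $b,\sigma\in[1/K,K]$ and $\mathbb Ee^{\nu^2/K^2}\le2$.

**Theorem 4 (Coverage and width).** *Let Assumption 5 hold.*

*(a) For every $N$ and $T$, there is an event of probability at least $1-\alpha$ on which $\theta_{A,h}(\delta)\in\mathcal C_{A,h}(\delta)$ for all $A\in\mathcal A$, $h\le H$ and $\delta\in\mathbb R$.*

*On this event, suppose also that $T^{-1}\sum_te^{V_t^2/K^2}\le K$. Let $w$ be the supremum of the width of $\mathcal C_{A,h}(\delta)$ over $|\delta|\le K$.*

*(b) Suppose that $\mathcal M$ is equicontinuous, and that $\mathcal P$ is weakly compact with every member satisfying Assumptions 3 and 4(a) for some $p>3/2$. Then $w\le\rho(r)$ for a nonrandom function with $\rho(r)\to0$ as $r\to0$.*

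*(c) Suppose that $\mathcal P=\mathcal P_K$ and $\mathcal M$ is unrestricted. Then, for $r\le1/2$,*
$$w\le Cr\exp\big\{C\sqrt{\log(1/r)}\big\},$$
*where $C$ depends only on $K$.*

Coverage does not require a strong or complete proxy. The radius adapts to the state, since $r^2\le(h+1)\ell\max_tn_t/n$. At a fixed horizon, a cell that is evenly populated over time has $r$ of order $\sqrt{\ell/T}$, however narrow it is. If $N$ and $|\mathcal A|$ grow at most polynomially in $T$, part (c) then gives width $T^{-1/2+o(1)}$, even when outcomes are discontinuous in the shock.

The constants are conservative, and Step 3 is a nonconvex problem whose numerical solution we do not study. We claim no rate outside the class in (c).

## 5 Conclusion

Linearity in the shock is not needed to identify state-dependent responses with an external instrument. An independent and complete proxy, together with one variable on which the shock has a unit effect, identifies the full counterfactual distribution under a tail condition whose exponent is sharp. This holds even when the distribution of the shock is not identified. For coarser proxies, the sharp identified set shows what remains unknown.

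## Appendix A: Proof of Theorem 2

The construction uses two noise laws whose Fourier ratio is unbounded in both directions, so that Step 1 in the proof of Theorem 1 fails.

*Step 1: The noise laws.* Let $\omega_1=100$ and $\omega_{j+1}=\omega_j^2$. For $k=1,2$, put
$$R_k(s)=\sum_{j\equiv k\ (\mathrm{mod}\ 2)}\omega_j\{1-\cos(s/\omega_j)\},\qquad\phi_k(s)=e^{-s^2/2-R_k(s)}.$$
Then $\phi_k$ is the characteristic function of a variable $V_k$ that is the sum of a standard Gaussian and an independent symmetric infinitely divisible variable with bounded jumps. Thus $V_k$ has all exponential moments and an even, continuous, positive density $p_k$.

On the strip $|\operatorname{Im}s|\le2$ we have $|R_k(s)|\le|s|^2\sum_j\omega_j^{-1}\le|s|^2/4$. Hence
$$|1/\phi_k(s)|\le e^{3|s|^2/4}\quad\text{on that strip}.\tag{6}$$

For real $s$ with $|s-\pi\omega_j|\le1$, the term with index $j$ is at least $1.9\,\omega_j$. Terms with smaller indices sum to $O(\sqrt{\omega_j})$. Those with larger indices sum to at most $s^2\sum_{l>j}\omega_l^{-1}=O(1)$. Therefore, for large $j\equiv k\pmod 2$,
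$$\phi_{3-k}(s)/\phi_k(s)\ge e^{\omega_j}\quad\text{when }|s-\pi\omega_j|\le1.\tag{7}$$

*Step 2: A function outside both ranges.* Let $L$ have density $e^{-2|x|}$, with $L,V_1,V_2$ independent. Put $\varepsilon_k=L+V_k$. Its density is bounded and is at least a positive constant times $e^{-2|x|}$. Also $\mathbb Ee^{|\varepsilon_k|}<\infty$.

Let $\Delta(x)=(1-|x|)_+$, so that $\hat\Delta(s)=2(1-\cos s)/s^2\ge0$. Define
$$\alpha_k=1/\mathbb E\Delta(\varepsilon_k),\qquad u_0=\alpha_1\,\Delta*p_1-\alpha_2\,\Delta*p_2.$$
Then $u_0$ is bounded and integrable, and $\mathbb Eu_0(L)=0$. We claim that
$$\mathbb E|g(\varepsilon_k)|<\infty\ \text{ and }\ g*p_k=c\,u_0\ \text{a.e.}\quad\Longrightarrow\quad c=0\ \text{ and }\ g=0\ \text{a.e.}\tag{8}$$

For real $\omega$, let
$$\gamma_\omega(x)=\int e^{isx}\,\frac{e^{-(s-\omega)^2}}{\phi_k(s)}\,ds.$$
By (6), the contour can be moved to $\operatorname{Im}s=\pm2$, which gives $|\gamma_\omega(x)|\le C_\omega e^{-2|x|}$. Moreover, $(\gamma_\omega*p_k)(x)=\sqrt\pi\,e^{i\omega x-x^2/4}$. The bound on $\gamma_\omega$ justifies Fubini's theorem in
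$$\sqrt\pi\int g(x)e^{i\omega x-x^2/4}\,dx=\int(g*p_k)\gamma_\omega=c\int e^{-(s-\omega)^2}\hat\Delta(s)\,\frac{\alpha_1\phi_1(s)-\alpha_2\phi_2(s)}{\phi_k(s)}\,ds.$$
The left side is bounded in $\omega$. Up to sign, the last integral is a bounded term minus the integral of a nonnegative function. At $\omega=\pi\omega_j$ with $j\equiv k$, (7) shows that the latter is at least a positive constant times $\omega_j^{-2}e^{\omega_j}$, which diverges. Hence $c=0$. The Fourier transform of $g(x)e^{-x^2/4}$ then vanishes, so $g=0$. This proves (8), which also implies $u_0\ne0$.

*Step 3: The proxy.* Take a countable set of bounded functions that is dense in $L^2(P_L)$. Project each on the orthogonal complement of $\{1,u_0\}$, and rescale to obtain functions $u_1,u_2,\dots$ with $|u_j|\le1$. Let $X=(J,S)$, where $J$ is independent of $L$ and
$$\mathbb P(J=j)=2^{-j},\qquad\mathbb P(S=\pm1\mid L,J)=\tfrac12\{1\pm u_J(L)\}.$$
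Take $(X,L)$ independent of $(V_1,V_2)$. For $f\in L^2(P_L)$,
$$\mathbb E[f(L)\mid J=j,S=\pm1]=\mathbb Ef(L)\pm\mathbb E[f(L)u_j(L)].$$
This vanishes identically if and only if $f$ is a multiple of $u_0$. Since $\mathbb E[g(\varepsilon_k)\mid X]=\mathbb E[(g*p_k)(L)\mid X]$, (8) shows that $X$ is complete for both $\varepsilon_1$ and $\varepsilon_2$.

*Step 4: The economies.* Economy $k$ has shock $\varepsilon_k$ and $V=V_{3-k}$, so $D=L+V_1+V_2$ in both. Using an independent uniform variable in $U$, generate a binary outcome with
$$\mathbb P\{Y(e)=1\mid V=v\}=\frac12+\eta\,\alpha_k\frac{\Delta(e)\Delta(e+v)}{p_{3-k}(v)}.$$
The last term vanishes for $|v|>2$, so this is a probability for small $\eta>0$. For bounded $\varphi$,
$$\mathbb E[(Y-\tfrac12)\varphi(D)\mid X]=\eta\,\alpha_k\,\mathbb E[\Delta(\varepsilon_k)\mid X]\int\Delta\varphi.$$
This does not depend on $k$, because $\mathbb E[u_0(L)\mid X]=0$. The economies are therefore observationally equivalent.

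Their mean responses differ by $\eta\,\mathbb Eu_0(L+\delta)$. This function of $\delta$ is real analytic, being a Gaussian convolution of a bounded function. It is not identically zero, because $u_0\neq0$ and $\phi_L$ has no real zeros. Its zeros are therefore isolated. ∎

## Appendix B: Proof of Theorem 3

**Part (a).** Start from any economy in the model. Consider the representations $(X,\varepsilon)\overset d=(X,\varepsilon^*+G)$ in which $\mathbb E\varepsilon^*=0$ and $G$ is an independent Gaussian. Both variances are at most $\operatorname{Var}\varepsilon$, so these laws form a tight family. A weak limit therefore attains the supremum of $\operatorname{Var}G$. For that representation, $(X,\varepsilon^*)$ has no further nondegenerate Gaussian factor.

Define a *reduced economy* with shock $\varepsilon^*$ by
$$U^*=(U,G),\qquad\psi^*(e,U^*)=\psi(e+G,U),\qquad V^*=V+G.$$
It has the same observed law and the same $Q_\delta$ as the original. It satisfies (R). By Jensen's inequality, it also satisfies the tail condition, with a slightly smaller $p>3/2$.

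By Lemma 1, two reduced economies with the same law of $(X,D)$ differ by a Gaussian factor. That factor has zero variance by maximality, and zero mean by centering. So the law of $(X,\varepsilon^*)$ is unique. Finally, for bounded $\varphi$,
$$\mathbb E[e^{isV^*}\varphi(W)]=\mathbb E[e^{isD}\varphi(W)]/\phi_{\varepsilon^*}(s)$$
outside the isolated zeros of $\phi_{\varepsilon^*}$. By continuity, this determines the law of $(V^*,W)$.

**Part (b).** Given an economy consistent with the data, pass to its reduced version and set
$$\Gamma(e,v,w;B)=\mathbb P\{Y(e)\in B\mid V^*=v,W=w\}.$$
Assumption 1 gives (4) and the stated form of $Q_\delta$.

Conversely, any Markov kernel between Polish spaces can be realized as a measurable function of its arguments and an independent uniform variable $\xi$. Given $\Gamma$ satisfying (4), take $U=(V^*,W,\xi)$ and define $Y(e)$ in this way. The resulting economy belongs to the model, matches the data, and has the stated counterfactuals.

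**Part (c).** Suppose that (i) and (ii) hold. By (ii), two solutions of (4) agree almost surely at $(\varepsilon^*,V^*,W)$. By (i), they also agree almost surely at $(\varepsilon^*+\delta,V^*,W)$. Hence $Q_\delta$ is unique.

Conversely, suppose that every outcome is point identified. If $\mathbb P(\varepsilon^*\in B)=0$, the outcomes $Y(e)=\mathbf 1_B(e)$ and $Y(e)=0$ are observationally equivalent. So $\mathbb P(\varepsilon^*+\delta\in B)=0$ for all $\delta$, and the null sets of $\varepsilon^*$ are translation invariant. Since $\int\mathbb P(\varepsilon^*+\delta\in B)\,d\delta$ is the Lebesgue measure of $B$, they are exactly the Lebesgue null sets. This proves (i).

Now let $|g|\le1$ satisfy the equation in (ii). Let $\chi(d,w)$ be the indicator of a bounded rational interval times a set from a countable algebra that generates the Borel sets for $W$. The binary kernel
$$\Gamma(e,v,w;\{1\})=\tfrac12+\tfrac12\,g(e,v,w)\chi(e+v,w)$$
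is observationally equivalent to the constant kernel $1/2$. Hence $\mathbb Em_\chi(\varepsilon^*+\delta)=0$ for all $\delta$, where
$$m_\chi(e)=\mathbb E[g(e,V^*,W)\chi(e+V^*,W)].$$
The function $m_\chi$ is integrable, and the zeros of $\phi_{\varepsilon^*}$ are isolated. Taking Fourier transforms gives $m_\chi=0$ almost everywhere. The functions $\chi$ form a countable class that determines finite signed measures. So $g(e,V^*,W)=0$ almost surely for almost every $e$. Together with (i), this proves (ii). ∎

## Appendix C: Proof of Theorem 4

Call a candidate *true* if it consists of $\Pi$, the empirical law of $V_1,\dots,V_T$, and $\bar m$. Convexity gives $\bar m\in\mathcal M$. Write $F$ and $\mu$ for its moments. By the Cauchy–Schwarz inequality, $r\ge\sqrt{\ell/T}\ge T^{-1/2}$.

**Part (a).** We use the lemma of Hoeffding (1963): if $\xi$ has mean zero and lies in an interval of length $c$, then $\mathbb Ee^{\lambda\xi}\le e^{\lambda^2c^2/8}$.

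The quantity $T\{\widehat F(x,d)-F(x,d)\}$ is the sum over $t$ of
$$\mathbf 1\{X_t\le x,D_t\le d\}-\Pi\big((-\infty,x]\times(-\infty,d-V_t]\big).$$
Given $(\mathcal G_{t-1},V_t)$, each term has mean zero and lies in an interval of length one. Hence
$$\mathbb P\big\{|\widehat F(x,d)-F(x,d)|>\sqrt{\ell/T}\big\}\le2e^{-2\ell}.$$

Similarly, $n\{\widehat\mu(x)-\mu(x)\}=\sum_t\xi_t$, where $\xi_t$ is the date-$t$ contribution to $n\widehat\mu(x)$ minus its expectation given $\mathcal G_{t-1}$. The variable $\xi_t$ is $\mathcal G_{t+h}$-measurable. Given $\mathcal G_{t-1}$, it lies in an interval of length $n_t$. Within each residue class modulo $h+1$, the $\xi_t$ are therefore martingale differences.

Apply Hoeffding's lemma within each class and Hölder's inequality across classes. With $v=\sum_tn_t^2$, this gives
$$\mathbb E\exp\Big\{\lambda\sum_t\xi_t-(h+1)\lambda^2v/8\Big\}\le1\quad\text{for all }\lambda.$$
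Markov's inequality then yields, for each integer $k\ge0$,
$$\mathbb P\Big\{\Big|\sum_t\xi_t\Big|>\sqrt{(h+1)\ell v},\ \ 2^{k-1}<v\le2^k\Big\}\le2e^{-\ell}.$$
At most $2+\log_2(N^2T)$ values of $k$ are needed. A union bound over these values, the grid, the cells and the horizons shows that all true candidates are retained with probability at least $1-\alpha$. Their responses are $\theta_{A,h}(\delta)$ for every $\delta$.

**Part (b).** Suppose the claim fails. Then there is a sequence with $r\to0$, and hence $T\to\infty$, along which a true candidate and a retained candidate have responses that stay apart at some $|\delta|\le K$. Their moments differ by at most $2r$ on the grid.

The true laws of $V$ are tight. The retained laws of $D$ are then tight, and so are those of $V=D-\varepsilon$, because $\mathcal P$ is compact. Pass to a subsequence along which $\delta$ converges and all laws converge weakly. By the Arzelà–Ascoli theorem, we may also assume that both functions in $\mathcal M$ converge locally uniformly, to $m$ and $m'$ say. The moments and responses then converge.

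The grid becomes dense, so the two limits have the same law of $(X,D)$ and satisfy $\mathbb E[m(\varepsilon)\mid X]=\mathbb E[m'(\varepsilon')\mid X]$. By Lemma 1, we may label them so that $(X,\varepsilon')\overset d=(X,\varepsilon+G)$. Assumption 3 gives $m=\mathbb Em'(\cdot+G)$ almost everywhere. The limiting responses therefore agree, which is a contradiction.

**Part (c).** Constants below depend only on $K$. Compare the true candidate with a retained one, marked by primes. Under the true candidate, $X$ and $D$ have bounded densities and sub-Gaussian tails. Monotonicity therefore extends the grid bounds to
$$\sup|F-F'|+\sup|\mu-\mu'|\le Cr.\tag{9}$$

Take $R=C_0\sqrt{\log(1/r)}$, with $C_0$ large enough that the true candidate has $\mathbb P(|D|>R)\le Cr$, and that
$$\mathbb E\big[e^{(K^4+2)(|X|+|\varepsilon|)}\mathbf 1\{|X|\vee|\varepsilon|>R\}\big]\le Cr\quad\text{throughout }\mathcal P_K.\tag{10}$$
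By (9) and (10), both candidates have $\mathbb P(|V|>2R)\le Cr$.

Let $[y]_R$ denote truncation to $[-R,R]$, and put $c=b\sigma^2\in[K^{-3},K^3]$. Outside an event of probability $Cr$, we have $[D]_{3R}=[\varepsilon]_R+[V]_{2R}$. Independence of $V$ and (10) give, for either candidate,
$$\operatorname{Cov}([X]_R,[D]_{3R})=c+O(rR^2).$$
This covariance is the integral of $F(x,d)-F(x,\infty)F(\infty,d)$ over $[-R,R]\times[-3R,3R]$. So (9) gives $|c-c'|\le CrR^2$.

As in (2), the response of a candidate equals
$$\frac{\int e^{\lambda x}\,d\mu(x)}{\int e^{\lambda x}\,dF(x,\infty)}-\mu(\infty),\qquad\lambda=\delta/c,\quad|\lambda|\le K^4.$$
The denominator is bounded away from zero. Both integrals are bounded and Lipschitz in $\lambda$, uniformly over $\mathcal P_K$. Replacing $\lambda'$ by $\lambda$ therefore costs at most $CrR^2$. By (10), restricting the integrals to $[-R,R]$ costs at most $Cr$. By (9) and integration by parts, the restricted integrals differ across the two candidates by at most $Cre^{K^4R}$. Adding these bounds proves the claim. ∎
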